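\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bigo}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\EE}{\mathcal E}
\newcommand{\tG}{\widetilde G}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\bz}{\mathbf z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{\textbf{Necessary and sufficient conditions for asymptotic expansions of solutions of the Navier-Stokes equations}}
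\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the three-dimensional periodic Navier-Stokes equations with a decaying body force. Cao and Hoang gave sufficient conditions for an asymptotic expansion of the force in a Gevrey-Sobolev space $G_{\alpha,\sigma}$, $\alpha\ge1/2$, to be inherited by all Leray-Hopf weak solutions. We determine exactly when this happens. For an arbitrary asymptotic scale $(\psi_n)$, it happens if and only if the products $\psi_m\psi_n$ and the convolutions $e^{-t}*\psi_n$ have expansions in the scale, and $\alpha\ge-3/4$ when $\sigma=0$, or $\alpha\ge-5/4$ when $\sigma>0$. The expansion of the solutions holds in a Besov-type space with a full gain of two derivatives, and can fail in $G_{\alpha+1,\sigma}$. A second characterization treats expansions with oscillating or polynomial coefficients, including those of Foias-Saut type.
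\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

This paper is about the way a viscous, incompressible fluid comes to rest when the force driving it dies out. The velocity $u(x,t)\in\R^3$ and the pressure $p(x,t)\in\R$ obey the Navier-Stokes equations (NSE)
\begin{equation}\label{nse}
\partial_tu+(u\cdot\nabla)u-\nu\Delta u=-\nabla p+f,\qquad \Div u=0\quad\text{on }\R^3\times(0,\infty),
\end{equation}
where $\nu>0$ is the viscosity and $f(x,t)$ is the body force. All functions have a common period in $x_1,x_2,x_3$. We make the usual normalizations: the period is $2\pi$, $\nu=1$, and both $u$ and $f$ are divergence-free with zero average. We write $u(t)$ and $f(t)$ for $u(\cdot,t)$ and $f(\cdot,t)$.

\medskip
For potential forces, Foias and Saut \cite{FS} discovered that regular solutions have an expansion
\begin{equation}\label{FSexp}
u(t)\sim\sum_{n=1}^\infty q_n(t)e^{-nt}\quad\text{as }t\to\infty,
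\end{equation}
with polynomials $q_n$; see \cite{LLS} for a recent application. Hoang and Martinez proved \eqref{FSexp} in the Gevrey-Sobolev spaces $G_{\alpha,\sigma}$ \cite{HM1} and extended it to exponentially decaying forces \cite{HM2}. (Here $2\alpha$ counts derivatives and $\sigma$ is a radius of analyticity; see Section \ref{prelim}.) Forces with power decay were studied in \cite{CaH1}.

The work closest to ours is that of Cao and Hoang \cite{CaH2}. They consider a scale of decaying functions, $\psi_{n+1}=o(\psi_n)$, and prove in \cite[Theorems 5.4 and 6.3]{CaH2} that
\begin{equation}\label{fintro}
f(t)\sim\sum_{n=1}^\infty\phi_n\psi_n(t)\quad\text{in }G_{\alpha,\sigma}
\end{equation}
implies, for every Leray-Hopf weak solution,
\begin{equation}\label{uintro}
u(t)\sim\sum_{n=1}^\infty\xi_n\psi_n(t)\quad\text{in }G_{\alpha+1-\rho,\sigma}\text{ for all }\rho\in(0,1).
\end{equation}
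They require $\alpha\ge1/2$ and several properties of the scale. Each product $\psi_m\psi_n$ is a multiple of some $\psi_k$. Each $\psi_n$ is differentiable, with $\psi_n'$ expanded in the later functions. Finally, the $\psi_n$ are comparable to members of a continuum family of decreasing functions satisfying $\psi(at)=\bigo(\psi(t))$ for $0<a<1$. Hoang later obtained expansions with complex powers of $e^t$, $t$ and iterated logarithms \cite{H1}, and with subordinate variables \cite{H2}. These results also give sufficient conditions, in the range $\alpha\ge1/2$.

\medskip
Our aim is to find the exact conditions. Put
\begin{equation}\label{astar}
\alpha_*(\sigma)=\begin{cases}-3/4,&\text{if }\sigma=0,\\ -5/4,&\text{if }\sigma>0.\end{cases}
\end{equation}
We prove, for any scale of measurable functions and any $\alpha\in\R$, $\sigma\ge0$, that \eqref{fintro} always implies \eqref{uintro} \emph{if and only if} $\alpha\ge\alpha_*(\sigma)$ and the scalar functions
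\[
\psi_m(t)\psi_n(t)\quad\text{and}\quad\int_0^te^{-(t-\tau)}\psi_n(\tau)\,d\tau
\]
have expansions in the scale. We also settle the endpoint: \eqref{uintro} is false for $\rho=0$, but is true in a Besov-type space that has the same number of derivatives as $G_{\alpha+1,\sigma}$.

The number $-3/4$ corresponds to forces in $H^{-3/2}$ and is the one predicted by scaling. For $\sigma>0$ the threshold is a full derivative lower. The reason is that the weight $e^{\sigma|k|}$ suppresses all interactions except those between almost parallel wave vectors, and those are weakened by the divergence-free condition.

Expansions such as \eqref{FSexp}, or those in \cite{H1}, have time-dependent coefficients and do not come from a scale. We treat them in a common framework and again obtain a necessary and sufficient condition, with the same threshold and the same endpoint space. In that framework the functions measuring the remainders are subject to a standing assumption, and the necessity is proved for the endpoint norm. We do not study the convergence of the series, or domains with boundary.

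\medskip
Several of our tools are classical. The time-dependent Gevrey weight is due to Foias and Temam \cite{FT} and is used in \cite{HM1,HM2,CaH2}. Maximal regularity with the supremum norm in time holds in interpolation spaces \cite{DG} and fails in Hilbert spaces \cite{Ba}. Small solutions with critical time-dependent forces were constructed in the whole space or in exterior domains in \cite{CP,Ya}, and large perturbations of small solutions were handled by energy estimates in \cite{BBIS,KPS}. For $\sigma=0$, our counterexamples combine the transfer from high to low frequencies of \cite{BP}, the oscillatory stresses of convex integration \cite{DS}, and Gavrilov's steady Euler flow \cite{Ga}. Decaying forces with non-decaying solutions were found, in certain critical Besov spaces on $\R^n$, in \cite{FuT}.

\medskip
Here is the plan of the paper. Section \ref{prelim} fixes the functional setting and proves the bilinear estimate for $\alpha\ge\alpha_*(\sigma)$. Section \ref{estsec} shows that every Leray-Hopf weak solution stays close to any decaying approximate solution. Section \ref{syssec} introduces closed scales. The main result, Theorem \ref{mainthm}, is in Section \ref{expsec}, and is followed by Theorem \ref{normthm} on the optimal norm. Expansions with time-dependent coefficients are characterized in Section \ref{gensec}, Theorem \ref{genthm}. Section \ref{examsec} recovers earlier results and gives new examples. Appendix \ref{apA} contains the counterexamples for $\alpha<\alpha_*(\sigma)$.

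\section{Functional setting and basic estimates for the NSE}\label{prelim}

Let $\Omega=(-\pi,\pi)^3$, and let $\ip{\cdot,\cdot}$ be the $L^2$ inner product for the normalized measure on $\Omega$. A \emph{field} is a real, periodic, divergence-free distribution $u=\sum_{k\in\Z^3\setminus\{0\}}\hat u_ke^{ik\cdot x}$. The Stokes operator $A$ multiplies $\hat u_k$ by $|k|^2$. For $j\ge0$, let $\Delta_j$ be the Fourier projection onto $2^j\le|k|<2^{j+1}$, and put $P_n=\Delta_0+\dots+\Delta_n$.

For $\alpha\in\R$ and $\sigma\ge0$, define
\[
|u|_{\alpha,\sigma}=\Big(\sum_k|k|^{4\alpha}e^{2\sigma|k|}|\hat u_k|^2\Big)^{1/2},\qquad
[u]_{\alpha,\sigma}=\sup_{j\ge0}4^{j\alpha}|\Delta_ju|_{0,\sigma}.
\]
The fields for which these norms are finite form the Banach spaces $G_{\alpha,\sigma}$ and $\tG_{\alpha,\sigma}$, respectively. For $\sigma=0$ they are the Sobolev space $H^{2\alpha}$ and the Besov space $B^{2\alpha}_{2,\infty}$. The first norm is equivalent to the $\ell^2$ norm of the sequence $4^{j\alpha}|\Delta_ju|_{0,\sigma}$. Hence we have continuous embeddings
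\begin{equation}\label{embed}
G_{\alpha,\sigma}\subset\tG_{\alpha,\sigma}\subset G_{\alpha-\rho,\sigma}\quad\text{for all }\rho>0.
\end{equation}
As usual, $H=G_{0,0}$ has the norm $|\cdot|$, $V=G_{1/2,0}$ has the norm $\|\cdot\|$, and $V'=G_{-1/2,0}$.

Let $\mathcal P$ be the Leray projection, with symbol $\mathcal P_k$. For $u,v\in H$, the field $B(u,v)=\mathcal P((u\cdot\nabla)v)$ is given by
\begin{equation}\label{Bdef}
\widehat{B(u,v)}_k=i\mathcal P_k\sum_{l+m=k}(\hat u_l\cdot m)\hat v_m,\qquad\text{where }\hat u_l\cdot m=\hat u_l\cdot k.
\end{equation}
Recall that $B:V\times V\to V'$ is bounded and $\ip{B(u,v),w}=-\ip{B(u,w),v}$ for $u,v,w\in V$. The functional form of \eqref{nse} is
\begin{equation}\label{fctnse}
u'+Au+B(u,u)=f.
\end{equation}

\begin{definition}\label{lhdef}
A \emph{force} is a function $f\in L^2_\loc([0,\infty),V')$. A \emph{Leray-Hopf weak solution} is a weakly continuous $u:[0,\infty)\to H$, with $u\in L^2_\loc([0,\infty),V)$ and $u'\in L^{4/3}_\loc([0,\infty),V')$, that satisfies \eqref{fctnse} in $V'$ and
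\begin{equation}\label{energy}
\frac12|u(t)|^2+\int_{t_0}^t\|u\|^2d\tau\le\frac12|u(t_0)|^2+\int_{t_0}^t\ip{f,u}\,d\tau
\end{equation}
for all $t_0\in\mathcal T$ and $t\ge t_0$. Here $\mathcal T\subset[0,\infty)$ is a set of full measure containing $0$.
\end{definition}

A solution with $u\in L^2_\loc(V)$ and $u'\in L^2_\loc(V')$ is continuous in $H$ and satisfies \eqref{energy} with equality, see \cite{Te}. It is therefore a Leray-Hopf weak solution. In \cite{CaH2} the forces belong to $L^\infty_\loc([0,\infty),H)$. All the forces in our proofs of necessity are of this kind, so our theorems hold under either convention.

The earlier papers use the bound $|B(u,v)|_{\alpha,\sigma}\le K^\alpha|u|_{\alpha+1/2,\sigma}|v|_{\alpha+1/2,\sigma}$ for $\alpha\ge1/2$ from \cite{HM1}. We replace it with the following. Note that $\tG_{\alpha+1,\sigma}\subset\tG_{1/4,0}\subset H$ whenever $\alpha\ge\alpha_*(\sigma)$.

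\begin{lemma}\label{Blem}
\begin{enumerate}[label=\rm(\roman*)]
\item If $\alpha\ge\alpha_*(\sigma)$, then
\begin{equation}\label{Best}
[B(u,v)]_{\alpha,\sigma}\le K[u]_{\alpha+1,\sigma}[v]_{\alpha+1,\sigma},\qquad
|B(u,v)|_{\alpha,\sigma}\le K|u|_{\alpha+1,\sigma}|v|_{\alpha+1,\sigma}.
\end{equation}
The constant $K$ is uniform for $(\alpha,\sigma)$ in compact subsets of $[-3/4,\infty)\times[0,\infty)$ and of $[-5/4,\infty)\times(0,\infty)$.
\item There is $K_0>0$ such that
\begin{equation}\label{hardy}
\|B(u,v)\|_{V'}+\|B(v,u)\|_{V'}\le K_0[u]_{1/4,0}\|v\|.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s=2\alpha+2$, $u_p=\Delta_pu$ and $v_q=\Delta_qv$. Let $j_-$ and $j_+$ be the smallest and the largest of $j,p,q$. By the triangle inequality, $\Delta_jB(u_p,v_q)=0$ unless the two largest indices differ by at most $1$. We consider only such triples. For (i) it suffices to prove
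\begin{equation}\label{block}
2^{(s-2)j}|\Delta_jB(u_p,v_q)|_{0,\sigma}\le C2^{j_--j_+}a_pb_q,\qquad a_p=2^{sp}|u_p|_{0,\sigma},\quad b_q=2^{sq}|v_q|_{0,\sigma}.
\end{equation}
Indeed, $2^{j_--j_+}\le\gamma_{j-p}\gamma_{j-q}$ with $\gamma_i=2^{-|i|/2}$. So the sum of \eqref{block} over $p,q$ is at most $C(\gamma*a)_j(\gamma*b)_j$, and convolution with $\gamma$ is bounded on $\ell^\infty$ and on $\ell^2$.

\medskip
(a) \emph{The case $s\ge1/2$, $\sigma\ge0$.} The $i$-th block contains $\bigo(8^i)$ lattice points, and $e^{\sigma|k|}\le e^{\sigma|l|}e^{\sigma|m|}$ in \eqref{Bdef}. The inclusions $\ell^1*\ell^2\subset\ell^2$ and $\ell^2*\ell^2\subset\ell^\infty$ then give
\begin{equation}\label{bern}
|\Delta_jB(u_p,v_q)|_{0,\sigma}\le C2^{j+3j_-/2}|u_p|_{0,\sigma}|v_q|_{0,\sigma}.
\end{equation}
Thus we must bound $2^{(s-1)j+3j_-/2-s(p+q)}$. If $j_-$ is $p$ or $q$, this is at most $C2^{(3/2-s)j_--j_+}$. If $j_-=j$, it is at most $C2^{(s+1/2)j_--2sj_+}\le C2^{2s(j_--j_+)}$. In both cases \eqref{block} follows.

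\medskip
(b) \emph{The case $s\ge-1/2$, $\sigma>0$.} Let $r=\max\{p,q\}$ and $M=2^{\min\{p,q\}}$. Fix $k$ in the $j$-th block, and consider $l+m=k$ with $l$ in the $p$-th and $m$ in the $q$-th block. Let $\theta\in[0,\pi]$ be the angle between $l$ and $m$. Then
\begin{equation}\label{defect}
d:=|l|+|m|-|k|=\frac{2|l||m|(1-\cos\theta)}{|l|+|m|+|k|}\ge\frac{M\theta^2}{\pi^2}.
\end{equation}
Since $\hat u_l\cdot l=0$, we have $|\hat u_l\cdot m|\le\theta|m||\hat u_l|$. Therefore
\begin{equation}\label{null}
e^{\sigma|k|}\big|\widehat{B(u_p,v_q)}_k\big|\le2^{r+1}\sum_{l+m=k}\theta e^{-\sigma d}\,\big(e^{\sigma|l|}|\hat u_l|\big)\big(e^{\sigma|m|}|\hat v_m|\big).
\end{equation}

We split $e^{-\sigma d}$ into three equal factors. By \eqref{defect}, the first satisfies $\theta e^{-\sigma d/3}\le CM^{-1/2}$.

For the second, let $n=l$ if $p\le q$, and $n=m$ otherwise. Then $|n|<2M$, and the angle between $n$ and $k$ is at most $\theta$. So the distance $\delta(n)$ from $n$ to the line $\R k$ is at most $2M\theta$, and $d\ge\delta(n)^2/(4\pi^2M)$. For $h\ge1$, a comparison of volumes shows that at most $Ch^2M^2$ lattice points satisfy $|n|<2M$ and $\delta(n)\le h\sqrt M$. Hence
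\[
\sum_{l+m=k}e^{-2\sigma d/3}\le CM^2\sum_{h=1}^\infty h^2e^{-\sigma(h-1)^2/(6\pi^2)}\le CM^2.
\]

The third factor is at most $\eta$, where $\eta=1$ if $j\ge r-1$, and $\eta=e^{-\sigma2^r/6}$ if $j\le r-2$. Indeed, $d\ge2^r-2^{j+1}\ge2^{r-1}$ in the latter case.

Applying the Cauchy-Schwarz inequality in \eqref{null} and summing the squares over $k$, we get
\[
|\Delta_jB(u_p,v_q)|_{0,\sigma}\le C\eta\,2^rM^{1/2}|u_p|_{0,\sigma}|v_q|_{0,\sigma}.
\]
If $j\ge r-1$, then $|j-r|\le1$, and the left side of \eqref{block} is at most $C2^{-r}M^{1/2-s}a_pb_q\le C2^{-r}Ma_pb_q$. If $j\le r-2$, then $\eta$ absorbs any power of $2^r$, and the left side is at most $C2^{-r}a_pb_q$. This proves \eqref{block}. The constants in (a) and (b) have the stated uniformity.

\medskip
(c) For (ii), take $a_p=2^{p/2}|u_p|$ and $b_q=2^q|v_q|$. By \eqref{bern}, both $2^{-j}|\Delta_jB(u_p,v_q)|$ and $2^{-j}|\Delta_jB(v_q,u_p)|$ are at most
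\[
C2^{(j_--p)/2+(j_--q)}a_pb_q\le C2^{(j_--j_+)/2}a_pb_q,
\]
because $\max\{p,q\}\ge j_+-1$. We sum as before, with $\gamma_i=2^{-|i|/4}$, $a\in\ell^\infty$ and $b\in\ell^2$.
\end{proof}

\section{Large-time estimates}\label{estsec}

The symbols $\bigo$ and $o$ refer to $t\to\infty$. A differential equation for fields means that each Fourier coefficient is locally absolutely continuous and satisfies its equation almost everywhere. Leray-Hopf weak solutions solve \eqref{fctnse} in this sense. Bounds involving time derivatives are meant almost everywhere.

\subsection{The linearized NSE}

\begin{definition}\label{tamedef}
A function $\omega$ has \emph{rate at most} $\kappa\ge0$ if there are $T_\omega$ and $C_\omega$ such that
\[
0<\omega(\tau)\le C_\omega e^{\kappa(t-\tau)}\omega(t)\quad\text{for all }t\ge\tau\ge T_\omega.
\]
It is \emph{tame} if this holds for some $\kappa<1$.
\end{definition}

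Such a function satisfies $\omega(t)\ge ce^{-\kappa t}$ for $t\ge T_\omega$. A positive, locally Lipschitz function with $\omega'/\omega\to-\mu\le0$ has rate at most $\kappa$ for every $\kappa>\mu$.

\begin{lemma}\label{linlem}
Let $\omega$ have rate at most $\kappa$, let $T\ge T_\omega$, and let $J\ge0$ be an integer with $4^J>\kappa$. Suppose $w'+Aw=g$ on $[T,\infty)$ and $\Delta_jw=0$ for $j<J$. Then, for all $\alpha\in\R$, $\sigma\ge0$ and $t\ge T$,
\[
\frac{[w(t)]_{\alpha+1,\sigma}}{\omega(t)}\le C_\omega\Big(\frac{[w(T)]_{\alpha+1,\sigma}}{\omega(T)}+\frac1{1-4^{-J}\kappa}\esssup_{T<\tau<t}\frac{[g(\tau)]_{\alpha,\sigma}}{\omega(\tau)}\Big).
\]
In particular, one can take $J=0$ when $\omega$ is tame.
\end{lemma}

\begin{proof}
For $j\ge J$, variation of constants gives
\[
|\Delta_jw(t)|_{0,\sigma}\le e^{-4^j(t-T)}|\Delta_jw(T)|_{0,\sigma}+\int_T^te^{-4^j(t-\tau)}|\Delta_jg(\tau)|_{0,\sigma}\,d\tau.
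\]
Multiply by $4^{j(\alpha+1)}$, and use $e^{-4^j(t-\tau)}\omega(\tau)\le C_\omega e^{-(4^j-\kappa)(t-\tau)}\omega(t)$.
\end{proof}

For $\lambda\ge1$ and a bounded measurable $g:[0,\infty)\to\R$, put
\[
\RR_\lambda g(t)=\int_0^te^{-\lambda(t-\tau)}g(\tau)\,d\tau,\qquad\RR=\RR_1.
\]
These operators commute and satisfy
\begin{equation}\label{resolv}
\RR-\RR_\lambda=(\lambda-1)\RR\RR_\lambda.
\end{equation}
If $\omega$ is tame, the computation in the last proof shows that
\begin{equation}\label{Rtame}
e^{-t}=o(\omega),\qquad g=\bigo(\omega)\Rightarrow\RR_\lambda g=\bigo(\omega),\qquad g=o(\omega)\Rightarrow\RR_\lambda g=o(\omega).
\end{equation}

\subsection{The NSE}

A force that is small in $G_{-3/4,0}$ may be large in $V'$, so \eqref{energy} alone gives no decay. We therefore compare weak solutions with a small solution driven by the same force.

\begin{theorem}\label{smallthm}
Let $\alpha\ge\alpha_*(\sigma)$. There are positive numbers $\eps_0,C_0,t_*$ with the following property. Let $T\ge0$ and $0<\eps\le\eps_0$, and let a field $v^0$ and a force $f$ satisfy
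\[
[v^0]_{1/4,0}\le\eps,\qquad[f(t)]_{\alpha,\sigma}\le\eps\quad\text{for }t>T.
\]
Then \eqref{fctnse} has a solution $U\in L^2_\loc([T,\infty),V)$, with $U'\in L^2_\loc([T,\infty),V')$ and $U(T)=v^0$, such that
\begin{equation}\label{Ubound}
[U(t)]_{1/4,0}\le C_0\eps\quad\text{for }t\ge T,\qquad[U(t)]_{\alpha+1,\sigma}\le C_0\eps\quad\text{for }t\ge T+t_*.
\end{equation}
Moreover, if $u$ is a Leray-Hopf weak solution and $T\in\mathcal T$, then
\begin{equation}\label{relen}
|u(t)-U(t)|^2+\int_T^t\|u-U\|^2d\tau\le|u(T)-v^0|^2\quad\text{for all }t\ge T.
\end{equation}
\end{theorem}

\begin{proof}
(a) Join $(-3/4,0)$ to $(\alpha,\sigma)$ by a segment if $\sigma=0$, and by the polygon with intermediate vertices $(-3/4,\sigma/2)$ and $(\alpha,\sigma/2)$ if $\sigma>0$. Let $(\alpha(t),\sigma(t))$ start at time $T$, run along this path with speed at most $1/4$, and equal $(\alpha,\sigma)$ for $t\ge T+t_*$. On the path, \eqref{Best} holds with a single constant $K$, and
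\[
[g]_{\alpha(t),\sigma(t)}\le C[g]_{\alpha,\sigma},\qquad[v]_{1/4,0}\le C[v]_{\alpha(t)+1,\sigma(t)}.
\]

Let $X$ be the Banach space of field-valued functions on $[T,\infty)$ with continuous Fourier coefficients and with $\|U\|_X=\sup_t[U(t)]_{\alpha(t)+1,\sigma(t)}<\infty$. Define
\[
\Phi(U)(t)=e^{-(t-T)A}v^0+\int_T^te^{-(t-\tau)A}\big(f-B(U,U)\big)(\tau)\,d\tau.
\]
For $k$ in the $j$-th block, the weight $m_k(t)=4^{j\alpha(t)}e^{\sigma(t)|k|}$ satisfies $m_k'/m_k\le(j\ln4+|k|)/4\le|k|^2/2$. Hence
\[
m_k(t)e^{-(t-\tau)|k|^2}\le m_k(\tau)e^{-4^j(t-\tau)/2}\quad\text{for }t\ge\tau.
\]
Arguing as in Lemma \ref{linlem}, we obtain
\[
\|\Phi(U)\|_X\le C_1\eps+2K\|U\|_X^2,\qquad\|\Phi(U)-\Phi(W)\|_X\le2K(\|U\|_X+\|W\|_X)\|U-W\|_X.
\]
For small $\eps_0$, the iterates $U_0=0$, $U_{n+1}=\Phi(U_n)$ stay in the ball of radius $2C_1\eps$ and converge to a solution $U$. The $U_n$ and $U$ satisfy \eqref{Ubound}.

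\medskip
(b) Decrease $\eps_0$ so that $K_0C_0\eps_0\le1/2$. On any bounded interval $[T,T']$, the energy estimate for the linear equation and \eqref{hardy} give
\[
\|U_{n+1}\|_{L^2(V)}\le|v^0|+\|f\|_{L^2(V')}+\tfrac12\|U_n\|_{L^2(V)}.
\]
Thus $U\in L^2_\loc(V)$. By \eqref{hardy} again, $B(U,U)$ and $U'$ belong to $L^2_\loc(V')$.

\medskip
(c) Integrate the derivative of the absolutely continuous function $\ip{u,P_nU}$ from $T$ to $t$, and let $n\to\infty$. The only delicate term is $\ip{B(u,u),P_nU}=-\ip{B(u,P_nU),u}$. It converges almost everywhere because $U(\tau)\in V$, and it is dominated by $\|u\|^2/2$ thanks to \eqref{hardy}. We obtain
\[
\ip{u,U}\Big|_T^t+2\int_T^t\ip{Au,U}\,d\tau=\int_T^t\big(\ip{f,u+U}-\ip{B(u,u),U}-\ip{B(U,U),u}\big)d\tau.
\]
Subtract this from the sum of \eqref{energy} and the energy equality for $U$. With $w=u-U$, the result is
\[
\frac12|w(t)|^2+\int_T^t\|w\|^2d\tau\le\frac12|w(T)|^2-\int_T^t\ip{B(w,U),w}\,d\tau.
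\]
The last integrand is at most $\|w\|^2/2$ in absolute value, and \eqref{relen} follows.
\end{proof}

\begin{theorem}\label{compthm}
Let $\alpha\ge\alpha_*(\sigma)$, let $f$ be a force with $[f(t)]_{\alpha,\sigma}\to0$, and let $u$ be a Leray-Hopf weak solution.
\begin{enumerate}[label=\rm(\roman*)]
\item Then $[u(t)]_{\alpha+1,\sigma}\to0$.
\item Let $\omega$ be tame. If a function $v$ satisfies $[v(t)]_{\alpha+1,\sigma}\to0$ and
\[
[v'+Av+B(v,v)-f]_{\alpha,\sigma}=\bigo(\omega),
\]
then $[u-v]_{\alpha+1,\sigma}=\bigo(\omega)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $0<\eps\le\eps_0/(C_0+1)$. Choose $T\in\mathcal T$ with $[f(t)]_{\alpha,\sigma}\le\eps$ for $t>T$, and let $U$ be given by Theorem \ref{smallthm} with $v^0=0$. By \eqref{relen}, $\|u-U\|^2$ is integrable on $(T,\infty)$. So there is $T_1\in\mathcal T$, $T_1>T$, with $\|u(T_1)-U(T_1)\|\le\eps$. It follows that $[u(T_1)]_{1/4,0}\le(C_0+1)\eps$.

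Apply Theorem \ref{smallthm} again, at time $T_1$ and with $v^0=u(T_1)$. By \eqref{relen}, the new solution coincides with $u$. Hence $[u(t)]_{\alpha+1,\sigma}\le C_0(C_0+1)\eps$ for $t\ge T_1+t_*$.

(ii) The difference $w=u-v$ satisfies $w'+Aw=-B(u,w)-B(w,v)+g$ with $[g]_{\alpha,\sigma}=\bigo(\omega)$. Let $\kappa<1$ be as in Definition \ref{tamedef}. Take $T\ge T_\omega$ so large that the bound for $g$ holds on $[T,\infty)$, and
\[
KC_\omega\big([u(t)]_{\alpha+1,\sigma}+[v(t)]_{\alpha+1,\sigma}\big)\le(1-\kappa)/2\quad\text{for }t\ge T.
\]
The quantity $S(t)=\sup_{T\le\tau\le t}[w(\tau)]_{\alpha+1,\sigma}/\omega(\tau)$ is finite. Lemmas \ref{Blem} and \ref{linlem} give $S(t)\le C+S(t)/2$ with $C$ independent of $t$. Therefore $S$ is bounded.
\end{proof}

The restriction on $\alpha$ cannot be relaxed. The following is proved in Appendix \ref{apA}.

\begin{theorem}\label{badthm}
Let $\alpha<\alpha_*(\sigma)$. There are $\rho\in(0,1)$, a force $f\in L^\infty_\loc([0,\infty),H)$ with $|f(t)|_{\alpha,\sigma}\le e^{-t^2}$, and a Leray-Hopf weak solution with $u(0)=0$, such that
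\[
\limsup_{t\to\infty}|u(t)|_{\alpha+1-\rho,\sigma}\ge1.
\]
\end{theorem}

\section{General asymptotic expansions}\label{syssec}

We use the most general notion of expansion in \cite[Definition 4.1]{CaH2}.

\begin{definition}\label{scaledef}
A \emph{scale} is a sequence $\Psi=(\psi_n)_{n\ge1}$ of non-negative measurable functions on a half-line such that $\psi_1(t)\to0$ and $\psi_{n+1}=o(\psi_n)$ for all $n$. A function $g$, with values in a normed space $X$ for large $t$, has the \emph{expansion} $g\sim\sum_n\xi_n\psi_n$ in $X$ if $\xi_n\in X$ and
\begin{equation}\label{expdef}
\Big\|g-\sum_{n=1}^N\xi_n\psi_n\Big\|_X=o(\psi_N)\quad\text{for all }N.
\end{equation}
\end{definition}

Equivalently, the left side of \eqref{expdef} is $\bigo(\psi_{N+1})$ for all $N$. Only large times matter here. We therefore redefine each $\psi_n$ to be $1$ on a suitable initial interval, so that it is bounded on $[0,\infty)$ and $\RR\psi_n(t)>0$ for $t>0$. Denote by $\EE$ the space of bounded measurable functions $[0,\infty)\to\R$ that have an expansion.

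\begin{definition}\label{closeddef}
The scale $\Psi$ is \emph{closed} if $\psi_m\psi_n\in\EE$ and $\RR\psi_n\in\EE$ for all $m,n$.
\end{definition}

No monotonicity, continuity or lower bound is assumed. The control needed in Section \ref{estsec} turns out to be automatic, by an argument of Karamata type (compare \cite[Section 1.6]{BGT}).

\begin{lemma}\label{karamata}
Suppose $\RR\psi_n\in\EE$ for all $n$. Then each $\psi_n$ is tame, and $\RR\psi_n/\psi_n\to1/(1-\mu_n)$ for some $\mu_n\in[0,1)$.
\end{lemma}

\begin{proof}
We use induction on $n$. The function $y=\RR\psi_n$ is positive, tends to zero, and satisfies $y'=\psi_n-y$. Write $y=\sum_{k\le n}r_k\psi_k+o(\psi_n)$.

If $r_1=\dots=r_n=0$, then $y'\ge0$ for large $t$, which is impossible. So let $m\le n$ be the first index with $r_m\ne0$. Then $y=(r_m+o(1))\psi_m$.

If $m<n$, then $\psi_n=o(y)$, so $y'/y\to-1$ and $\psi_m(t)=e^{-(1+o(1))t}$. This contradicts the tameness of $\psi_m$. Hence $m=n$. Consequently $r_n>0$, $\psi_n(t)>0$ for large $t$, and
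\[
y'/y\to1/r_n-1=:-\mu_n>-1.
\]
We have $\mu_n\ge0$ because $y\to0$. Thus $y$ is tame, and so is $\psi_n$.
\end{proof}

We record three consequences of the hypothesis of Lemma \ref{karamata}.
\begin{enumerate}[label=\rm(\alph*)]
\item We have $e^{-t}=o(\psi_n)$ for all $n$. In particular, Definition \ref{closeddef} does not depend on the initial intervals chosen above.
\item The coefficients of an expansion are unique. A bounded measurable function is in $\EE$ if and only if, for every $N$, it is a finite linear combination of the $\psi_n$ up to $\bigo(\psi_N)$.
\item Suppose $g_n\in\EE$ and $g_n/\psi_n$ has a finite non-zero limit for each $n$. By inverting a triangular matrix, every $g\in\EE$ is a linear combination of $g_1,\dots,g_N$ up to $\bigo(\psi_{N+1})$.
\end{enumerate}

For a closed scale we can now write
\begin{equation}\label{consts}
\RR\psi_n\sim\sum_{k\ge n}r_{nk}\psi_k,\qquad\psi_p\psi_q\sim\sum_{n>\max\{p,q\}}d_{pq}^n\psi_n.
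\end{equation}
The infinite matrix $(r_{nk})$ is upper triangular with diagonal entries $1/(1-\mu_n)$. Define
\begin{equation}\label{cdef}
(c_{nk})=(r_{nk})^{-1}-I,\qquad\text{so that }c_{nn}=-\mu_n.
\end{equation}
This matrix takes the place of differentiation, as the next lemma shows.

\begin{lemma}\label{derlem}
Let $\Psi$ be a scale whose members are positive and differentiable for large $t$. Suppose $\psi_n'\sim\sum_{k\ge n}\tilde c_{nk}\psi_k$ with $\tilde c_{nn}>-1$ for all $n$. Then $\RR\psi_n\in\EE$ for all $n$, and $c_{nk}=\tilde c_{nk}$.
\end{lemma}

\begin{proof}
Each $\psi_n$ is tame, since $\psi_n'/\psi_n\to\tilde c_{nn}$. Let $\bpsi$ be the column $(\psi_1,\dots,\psi_N)$ and $D=(\tilde c_{nk})_{n,k\le N}$. Then $\bpsi'+\bpsi=(I+D)\bpsi+\bigo(\psi_{N+1})$. By variation of constants and \eqref{Rtame}, $\bpsi=(I+D)\RR\bpsi+\bigo(\psi_{N+1})$. It remains to multiply by $(I+D)^{-1}$.
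\end{proof}

Conditions on the scale will be read off from the following flows.

\begin{lemma}\label{testlem}
Let $\psi,\chi$ be bounded measurable functions on $[0,\infty)$, and put $y=\RR\psi$, $z=\RR\chi$. Then
\begin{equation}\label{prodid}
yz=\RR(\psi z+y\chi-yz).
\end{equation}
For the force $f=\big(4(\chi+z)\cos x_2\sin x_3,\ \psi\sin x_3,\ 0\big)$, there are a Leray-Hopf weak solution $u$ and a bounded continuous function $a(t)$ such that
\begin{equation}\label{az}
|a-z|\le2\RR\big(|y|\,\RR|\chi+z|\big),
\end{equation}
and each of $y$, $a$, $\RR(ya)$ is the inner product of $u$ with a fixed trigonometric polynomial.
\end{lemma}

\begin{proof}
Identity \eqref{prodid} follows by computing $(yz)'+yz$. Let $\theta(x_2,x_3,t)$ solve the linear problem
\[
\partial_t\theta-\Delta\theta+y\sin x_3\,\partial_2\theta=4(\chi+z)\cos x_2\sin x_3,\qquad\theta(0)=0.
\]
Then $u=(\theta,y\sin x_3,0)$ solves \eqref{fctnse}, with $u\in L^2_\loc(V)$ and $u'\in L^2_\loc(V')$. The function $\theta$ has zero average, and the energy estimate gives $\|\theta\|_{L^2}\le2\RR|\chi+z|$.

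Put $a=\ip{\theta,\cos x_2\sin x_3}$ and $h=\ip{\theta,\sin x_2}$. Integrating by parts, we find
\[
h'+h=ya,\qquad a'+2a=\chi+z-y\ip{\theta,\sin x_2\sin^2x_3}.
\]
So $h=\RR(ya)$. Since $z'+2z=\chi+z$, we also get \eqref{az}.
\end{proof}

\section{Asymptotic expansions in an arbitrary scale}\label{expsec}

We can now state the main result.

\begin{theorem}\label{mainthm}
Let $\Psi$ be any scale, $\alpha\in\R$ and $\sigma\ge0$. The following are equivalent.
\begin{enumerate}[label=\rm(\roman*)]
\item Whenever a force has an expansion in $G_{\alpha,\sigma}$, every Leray-Hopf weak solution has an expansion in $G_{\alpha+1-\rho,\sigma}$ for all $\rho\in(0,1)$.
\item Whenever a force has an expansion in $G_{\alpha,\sigma}$, every Leray-Hopf weak solution has an expansion in $\tG_{\alpha+1,\sigma}$.
\item The scale $\Psi$ is closed and $\alpha\ge\alpha_*(\sigma)$.
\end{enumerate}
If these hold and $f\sim\sum_n\phi_n\psi_n$ in $G_{\alpha,\sigma}$, then all Leray-Hopf weak solutions have the same expansion $\sum_n\xi_n\psi_n$. Its coefficients belong to $G_{\alpha+1,\sigma}$ and are given by
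\begin{equation}\label{xin}
\xi_n=(A-\mu_n)^{-1}\Big(\phi_n-\sum_{p<n}c_{pn}\xi_p-\sum_{p,q<n}d_{pq}^nB(\xi_p,\xi_q)\Big),\qquad n\ge1.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{embed}, (ii) implies (i). The other implications are proved in parts A and B.

\medskip
\textbf{A.} \emph{Statement {\rm(iii)} implies {\rm(ii)} and \eqref{xin}.} Since $\mu_n<1$, the operator $A-\mu_n$ is an isomorphism from $G_{\alpha+1,\sigma}$ onto $G_{\alpha,\sigma}$. By \eqref{Best} and induction, \eqref{xin} defines elements of $G_{\alpha+1,\sigma}$.

Fix $N$. As the $\psi_n$ need not be differentiable, we first replace them with Lipschitz functions. Let $\bpsi$ be the column $(\psi_1,\dots,\psi_N)$, let $S=(r_{nk})_{n,k\le N}$, and put $\bz=S^{-1}\RR\bpsi$. By \eqref{consts},
\begin{equation}\label{zdef}
\bz=\bpsi+\bigo(\psi_{N+1}),\qquad\bz'=S^{-1}\bpsi-\bz=(S^{-1}-I)\bpsi+\bigo(\psi_{N+1}).
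\end{equation}
By triangularity, $S^{-1}-I=(c_{nk})_{n,k\le N}$. Let $v=\sum_{n\le N}z_n\xi_n$. Using \eqref{consts}, \eqref{zdef} and then \eqref{xin}, we have in $G_{\alpha,\sigma}$
\begin{align*}
v'+Av+B(v,v)&=\sum_{n=1}^N\psi_n\Big((A-\mu_n)\xi_n+\sum_{p<n}c_{pn}\xi_p+\sum_{p,q<n}d_{pq}^nB(\xi_p,\xi_q)\Big)+\bigo(\psi_{N+1})\\
&=f+\bigo(\psi_{N+1}).
\end{align*}
The function $\psi_{N+1}$ is tame by Lemma \ref{karamata}. Theorem \ref{compthm} and \eqref{zdef} now give
\[
\Big[u-\sum_{n=1}^N\xi_n\psi_n\Big]_{\alpha+1,\sigma}=\bigo(\psi_{N+1})
\]
for every Leray-Hopf weak solution $u$.

\medskip
\textbf{B.} \emph{Statement {\rm(i)} implies {\rm(iii)}.}

\emph{Step 1: Convolutions.} Apply Lemma \ref{testlem} with $\psi=\psi_n$ and $\chi=0$. The force has an expansion, so the solution has one, and $y_n:=\RR\psi_n\in\EE$. Thus Lemma \ref{karamata} and its consequences (a)--(c) are available.

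\emph{Step 2: Products.} Apply Lemma \ref{testlem} with $\psi=\psi_p$ and $\chi=\psi_q$, and call the resulting function $a_{pq}$. By Step 1 the force has an expansion. Hence
\[
a_{pq}\in\EE,\qquad\RR(y_pa_{pq})\in\EE.
\]
By \eqref{az} and \eqref{Rtame}, $a_{pq}=y_q+o(\psi_q)$. So consequence (c) applies to the sequence $(a_{pq})_{q\ge1}$. Together with \eqref{Rtame} and (b), it shows that $\RR(y_pg)\in\EE$ for all $g\in\EE$ and all $p$.

Next apply (c) to $(y_p)_{p\ge1}$. This gives $\RR(gh)\in\EE$ for all $g,h\in\EE$. By \eqref{prodid}, $y_py_q\in\EE$ for all $p,q$. One more use of (c) and (b) yields $\psi_m\psi_n\in\EE$. Thus $\Psi$ is closed.

\emph{Step 3: The range of $\alpha$.} Suppose $\alpha<\alpha_*(\sigma)$. By (a), the force in Theorem \ref{badthm} has the zero expansion in $G_{\alpha,\sigma}$. The solution in that theorem does not tend to zero in $G_{\alpha+1-\rho,\sigma}$, so it has no expansion there. This contradicts (i).
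\end{proof}

Although the coefficients $\xi_n$ lie in $G_{\alpha+1,\sigma}$, the remainders cannot be estimated in that space. The next theorem gives the exact loss.

\begin{theorem}\label{normthm}
Let $\Psi$ be closed, $\alpha\ge\alpha_*(\sigma)$, and let $(m_j)_{j\ge0}$ be positive numbers. Statement {\rm(ii)} of Theorem \ref{mainthm} holds with $[\,\cdot\,]_{\alpha+1,\sigma}$ replaced by
\[
\|u\|_m=\Big(\sum_{j\ge0}m_j^2|\Delta_ju|_{\alpha+1,\sigma}^2\Big)^{1/2}
\]
if and only if $\sum_jm_j^2<\infty$. In particular, it fails for the norm of $G_{\alpha+1,\sigma}$.
\end{theorem}

\begin{proof}
If the sum is finite, then $\|u\|_m\le C[u]_{\alpha+1,\sigma}$, and Theorem \ref{mainthm} applies.

Suppose it is infinite. Let $\varphi_j$ be the positive multiple of $(\sin2^jx_2,0,0)$ with $|\varphi_j|_{\alpha,\sigma}=1$. For $n\ge1$, choose $J_n$ with $\sum_{j\le J_n}m_j^2\ge e^{2n}$. Put
\[
f(t)=e^{-n}\varphi_j\quad\text{if }4^{-j-1}<n-t\le4^{-j},\quad0\le j\le J_n,
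\]
and $f(t)=0$ otherwise. Then $|f(t)|_{\alpha,\sigma}\le e^{-t}$, so $f$ has the zero expansion.

The nonlinear term vanishes on shear flows, so $u(t)=\int_0^te^{-(t-\tau)A}f(\tau)d\tau$ is a Leray-Hopf weak solution. All contributions to its coefficient of $\varphi_j$ are non-negative. Hence, for $j\le J_n$,
\[
|\Delta_ju(n)|_{\alpha+1,\sigma}\ge e^{-n}4^j\int_{4^{-j-1}}^{4^{-j}}e^{-4^j\tau}d\tau=e^{-n}(e^{-1/4}-e^{-1}).
\]
Thus $\|u(n)\|_m\ge e^{-1/4}-e^{-1}$ for all $n$, and $u$ has no expansion in this norm.
\end{proof}

\section{Asymptotic expansions with time-dependent coefficients}\label{gensec}

A scale cannot contain both $t^{-1}\cos t$ and $t^{-1}\sin t$, nor all the functions $t^je^{-nt}$. To include these, we separate the functions that appear in an expansion from those that measure its remainders.

\begin{definition}\label{sysdef}
A \emph{system} consists of the following.
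\begin{enumerate}[label=\rm(\alph*)]
\item Positive $C^1$ functions $\omega_1,\omega_2,\dots$ on $[0,\infty)$, called \emph{gauges}, such that each $\omega_N'/\omega_N$ has a finite limit $-\kappa_N$, and
\begin{equation}\label{gauge}
\omega_1(t)\to0,\qquad\omega_{N+1}=\bigo(\omega_N),\qquad\omega_1\omega_N=\bigo(\omega_{N+1}).
\end{equation}
\item A linear space $E$ of continuous real functions on $[0,\infty)$, each of which is $\bigo(\omega_1)$.
\end{enumerate}
For a normed space $X$, let $E\otimes X$ be the set of finite sums $\sum_i\psi_i(t)\xi_i$ with $\psi_i\in E$ and $\xi_i\in X$. A function $g$ has an \emph{expansion} in $X$ if for every $N$ there is $g_N\in E\otimes X$ with $\|g-g_N\|_X=\bigo(\omega_N)$.
\end{definition}

The typical gauges are the powers $\omega_N=\omega_1^N$. Note that $0\le\kappa_1\le\kappa_2\le\cdots$. Let $\bigo_N$ be the space of bounded measurable functions on $[0,\infty)$ that are $\bigo(\omega_N)$. In this section $\EE=\bigcap_N(E+\bigo_N)$, which is again the space of bounded measurable scalar functions having an expansion.

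\begin{condition}\label{cond}
\begin{enumerate}[label=\rm(\roman*)]
\item If $\psi,\chi\in E$, then $\psi\chi\in\EE$.
\item If $g\in\EE$ and $\lambda$ is an eigenvalue of $A$, then all solutions of $y'+\lambda y=g$ belong to $\EE$.
\item For each $\psi\in E$ and each $N$, there are $d\ge1$, a column $\bpsi\in E^d$ having $\psi$ as a component, a constant matrix $D$ and a locally Lipschitz function $\bz$ such that
\begin{equation}\label{ode}
\bz=\bpsi+\bigo(\omega_N),\qquad\bz'=D\bz+\bigo(\omega_N).
\end{equation}
\end{enumerate}
\end{condition}

Part (iii) says that each element of $E$ solves, to any prescribed accuracy, a linear differential system with constant coefficients.

\begin{lemma}\label{autolem}
If $\kappa_N<1$ for all $N$, then part {\rm(iii)} of Condition \ref{cond} implies part {\rm(ii)}.
\end{lemma}

\begin{proof}
By \eqref{Rtame}, $\RR_\lambda$ acts on bounded functions modulo $\bigo_N$, and $e^{-\lambda t}\in\bigo_N$. From \eqref{ode} we get $\bpsi=(D+\lambda)\RR_\lambda\bpsi+\bigo(\omega_N)$. So the span $W$ of the components of $\bpsi$, taken modulo $\bigo_N$, satisfies $W\subset\RR_\lambda W$. Comparing dimensions gives $W=\RR_\lambda W$. Hence $\RR_\lambda\EE\subset\EE$, and (ii) follows.
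\end{proof}

\begin{theorem}\label{genthm}
For any system, $\alpha\in\R$ and $\sigma\ge0$, the following are equivalent.
\begin{enumerate}[label=\rm(\Roman*)]
\item Whenever a force has an expansion in $G_{\alpha,\sigma}$, every Leray-Hopf weak solution has an expansion in $\tG_{\alpha+1,\sigma}$.
\item Condition \ref{cond} holds and $\alpha\ge\alpha_*(\sigma)$.
\end{enumerate}
If these hold, the approximating sums for a solution can be taken in $E\otimes G_{\alpha+1,\sigma}$. If also $\kappa_N<1$ for all $N$, the same sums serve for all solutions with the given force.
\end{theorem}

\begin{proof}
\textbf{A.} \emph{Statement {\rm(II)} implies {\rm(I)}.} Here functions need only be defined for large $t$. For $\beta\in\{\alpha,\alpha+1\}$, let $\EE_\beta$ be the space of functions $g$ such that, for every $N$, $[g-g_N]_{\beta,\sigma}=\bigo(\omega_N)$ for some $g_N\in E\otimes G_{\beta,\sigma}$. By \eqref{Best} and Condition \ref{cond}(i),
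\begin{equation}\label{BE}
v\in\EE_{\alpha+1}\quad\text{implies}\quad B(v,v)\in\EE_\alpha.
\end{equation}

\emph{Step 1: If $v$ takes values in $\tG_{\alpha+1,\sigma}$ and $v'+Av=g\in\EE_\alpha$, then $v\in\EE_{\alpha+1}$.} Fix $N$. By stacking finitely many columns from Condition \ref{cond}(iii), we obtain $\bpsi,\bz,D$ as in \eqref{ode} and $\phi_i\in G_{\alpha,\sigma}$ with
\[
\Big[g-\sum_iz_i\phi_i\Big]_{\alpha,\sigma}=\bigo(\omega_N).
\]
Choose $J\ge1$ with $4^J>\kappa_N+2|D|$, where $|D|$ is the operator norm, and let $Q=I-P_{J-1}$. A Neumann series gives $\xi_i\in QG_{\alpha+1,\sigma}$ that solve
\[
A\xi_i+\sum_lD_{li}\xi_l=Q\phi_i\quad\text{for all }i.
\]
Then $w=Qv-\sum_iz_i\xi_i$ satisfies $[w'+Aw]_{\alpha,\sigma}=\bigo(\omega_N)$. By Lemma \ref{linlem} and \eqref{ode},
\[
\Big[Qv-\sum_i\psi_i\xi_i\Big]_{\alpha+1,\sigma}=\bigo(\omega_N).
\]
The part $P_{J-1}v$ has finitely many coordinates in a real basis of eigenfunctions of $A$. By Condition \ref{cond}(ii), each of them agrees for large $t$ with an element of $\EE$. This proves the claim.

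\emph{Step 2: Induction.} Choose $\delta\in(0,1)$ such that $\delta\kappa_1$ is zero or an irrational number less than $1$. Then $\omega=\omega_1^\delta$ is tame. Let $f$ have an expansion in $G_{\alpha,\sigma}$, and let $u$ be a Leray-Hopf weak solution. We show that for each $n$ there is $v_n\in\EE_{\alpha+1}$, with continuous Fourier coefficients, such that
\begin{equation}\label{ind}
[u-v_n]_{\alpha+1,\sigma}=\bigo(\omega^n).
\end{equation}
For $n=1$, Theorem \ref{compthm} allows us to take $v_1=0$.

Assume \eqref{ind}. By \eqref{Best}, $h=B(v_n,v_n)-B(u,u)$ satisfies $[h]_{\alpha,\sigma}=\bigo(\omega^{n+1})$. We construct a solution of $w'+Aw=h$ with $[w]_{\alpha+1,\sigma}=\bigo(\omega^{n+1})$. The number $\gamma=(n+1)\delta\kappa_1$ is not an eigenvalue of $A$. For a large $T$, set
\[
\hat w_k(t)=\int_T^te^{-|k|^2(t-\tau)}\hat h_k\,d\tau\ \text{ if }|k|^2>\gamma,\qquad
\hat w_k(t)=-\int_t^\infty e^{-|k|^2(t-\tau)}\hat h_k\,d\tau\ \text{ if }|k|^2<\gamma.
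\]
The logarithmic derivative of $\omega^{n+1}$ tends to $-\gamma$, so each $\hat w_k$ is $\bigo(\omega^{n+1})$. Lemma \ref{linlem} controls all but finitely many modes at once. This gives the required bound for $w$.

Now $v_{n+1}=u-w$ satisfies \eqref{ind} for $n+1$, and
\[
v_{n+1}'+Av_{n+1}=f-B(v_n,v_n).
\]
By \eqref{BE} and Step 1, $v_{n+1}\in\EE_{\alpha+1}$. The induction is complete.

By \eqref{gauge}, $\omega^n=\bigo(\omega_N)$ when $\delta n\ge N$. Hence $u\in\EE_{\alpha+1}$. If $\kappa_N<1$, any two solutions differ by $\bigo(\omega_N)$, by Theorem \ref{compthm}. This proves (I) and the last two assertions of the theorem.

\medskip
\textbf{B.} \emph{Statement {\rm(I)} implies {\rm(II)}.}

\emph{Step 1: Reductions.} Since $e^{-t^2}\in\bigo_N$ for all $N$, Theorem \ref{badthm} shows that $\alpha\ge\alpha_*(\sigma)$. Let $\varphi=b\sin(k\cdot x)$ with $0\ne b\perp k$. Then $B(\varphi,\varphi)=0$, so $y(t)\varphi$ solves \eqref{fctnse} with the force $(y'+|k|^2y)\varphi$. This gives Condition \ref{cond}(ii). In particular, $\RR\EE\subset\EE$.

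Fix $N$. It remains to prove \eqref{ode}, and that products of elements of $E$ lie in $E+\bigo_N$. Both claims are unchanged by a dilation of time. Let $L$ be a power of $2$. If $u$ is a Leray-Hopf weak solution with force $f$, then $Lu(Lx,L^2t)$ is one with force $L^3f(Lx,L^2t)$. It follows that (I) also holds, with $L\sigma$ in place of $\sigma$, for the system obtained by the substitution $t\mapsto t/L^2$. For that system $\kappa_N$ becomes $\kappa_N/L^2$. We may therefore assume that $\kappa_N<1$. Then $\omega_1,\dots,\omega_N$ are tame, and $\RR$ acts on
\[
E_n=(E+\bigo_n)/\bigo_n,\qquad1\le n\le N.
\]

\emph{Step 2: Each element of $E_n$ lies in a finite-dimensional $\RR$-invariant subspace.} Let $Y$ be the closed subspace of $G_{\alpha,\sigma}$ spanned by $\varphi_k=(\sin kx_2,0,0)$, $k\ge1$. For $\psi\in E$ and $\phi=\sum_kb_k\varphi_k\in Y$, put
\[
Z_\phi(t)=\sum_kb_k\,\RR_{k^2}\psi(t)\,\varphi_k.
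\]
Choose a locally bounded, increasing step function $j(t)$ with $|\phi-P_{j(t)}\phi|_{\alpha,\sigma}\le e^{-t^2}$. The force $\psi(t)P_{j(t)}\phi$ has an expansion. The shear flow that it drives from rest differs from $Z_\phi$ by $\bigo(\omega_n)$, by Lemma \ref{linlem}. So (I) gives a finite sum with
\begin{equation}\label{Zphi}
\Big[Z_\phi-\sum_i\psi_i\xi_i\Big]_{\alpha+1,\sigma}=\bigo(\omega_n),
\end{equation}
where we may take the $\psi_i\in E$ linearly independent modulo $\bigo_n$.

Take $\phi$ with all $b_k\ne0$. By \eqref{Zphi}, the functions $\RR_{k^2}\psi$ span a finite-dimensional space modulo $\bigo_n$. So $\sum_{k\le d}\gamma_k\RR_{k^2}\psi\in\bigo_n$ for some $d$ and some $\gamma_k$, not all zero. Apply $\prod_{l\le d}(I+(l^2-1)\RR)$ and use \eqref{resolv}. We get $q(\RR)\psi\in\bigo_n$, where
\[
q(x)=x\sum_{k\le d}\gamma_k\prod_{l\le d,\ l\ne k}\big(1+(l^2-1)x\big).
\]
This polynomial is not zero, because the functions $1/(1+(k^2-1)x)$ are linearly independent. The claim follows.

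\emph{Step 3: $\RR$ is bijective on $E_n$.} Let $\psi\in E$ and $\RR\psi\in\bigo_n$. By \eqref{resolv}, $\RR_\lambda\psi\in\bigo_n$ for all $\lambda\ge1$. So every Fourier coefficient of $Z_\phi$ is $\bigo(\omega_n)$, which forces $\xi_i=0$ in \eqref{Zphi}. Also, $[Z_\phi(t)]_{\alpha+1,\sigma}\le C|\phi|_{\alpha,\sigma}$ for all $t$, by Lemma \ref{linlem} with $\omega=1$. Therefore
\[
\sup_{t\ge0}\ [Z_\phi(t)]_{\alpha+1,\sigma}/\omega_n(t)<\infty\quad\text{for every }\phi\in Y.
\]
By the uniform boundedness principle, this supremum is at most $C|\phi|_{\alpha,\sigma}$. Taking $\phi=\varphi_k$ gives $k^2|\RR_{k^2}\psi(t)|\le C\omega_n(t)$ for all $k$ and $t$. Since $\psi$ is continuous, letting $k\to\infty$ yields $\psi\in\bigo_n$. Thus $\RR$ is injective on $E_n$, and by Step 2 it is bijective.

We deduce \eqref{ode}. If $\psi\in\bigo_N$, take $\bpsi=\psi$ and $\bz=0$. Otherwise, let the components of $\bpsi$ include $\psi$ and form a basis of a finite-dimensional invariant subspace of $E_N$. Then $\RR\bpsi=S\bpsi+\bigo(\omega_N)$ with $S$ invertible. As in \eqref{zdef}, we take $\bz=S^{-1}\RR\bpsi$ and $D=S^{-1}-I$.

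\emph{Step 4: Products.} Fix $\psi\in E$, and put $y=\RR\psi$. Let $g\in\EE\cap\bigo_n$ with $n<N$. By Step 3 there is $\chi\in E$ with $z=\RR\chi=g+\bigo(\omega_{n+1})$, and then $\chi\in\bigo_n$. The force in Lemma \ref{testlem} has an expansion, so $a$ and $\RR(ya)$ belong to $\EE$. By \eqref{az} and \eqref{gauge}, $a-z\in\bigo_{n+1}$. Hence
\[
g-a\in\EE\cap\bigo_{n+1}.
\]
Start from any $g\in\EE\subset\bigo_1$ and repeat this $N-1$ times. We find that $\RR(yg)\in E+\bigo_N$.

Since $\RR$ maps $E_N$ onto itself, it follows that $\RR(gh)\in E+\bigo_N$ for all $g,h\in\EE$. By \eqref{prodid}, $(\RR\psi)(\RR\chi)\in E+\bigo_N$ for all $\psi,\chi\in E$. Using the surjectivity once more, we conclude that all products of elements of $E$ lie in $E+\bigo_N$.
\end{proof}

\section{Applications}\label{examsec}

Throughout this section $\alpha\ge\alpha_*(\sigma)$. Functions are specified for large $t$ only.

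\subsection{The systems of Cao and Hoang, and other scales}

Under the hypotheses of \cite[Theorem 5.4]{CaH2}, the functions $\psi_{\lambda_n}$ form a scale. The product of two of them is a multiple of a third, and the derivative of each has an expansion in the later ones. The same is true under the hypotheses of \cite[Theorem 6.3]{CaH2}. By Lemma \ref{derlem}, these scales are closed, with $\mu_n=0$. The remainder bound $\bigo(\psi_{N+1})$ implies the ones required in \cite{CaH2}, and \eqref{xin} reduces to the recursion given there. Thus Theorem \ref{mainthm} extends both theorems from $\alpha\ge1/2$ to $\alpha\ge\alpha_*(\sigma)$, and from $G_{\alpha+1-\rho,\sigma}$ to $\tG_{\alpha+1,\sigma}$.

\begin{example}
The following scales are closed by Lemma \ref{derlem}, and are not admitted in \cite{CaH2}.
\begin{enumerate}[label=(\alph*)]
\item $\psi_n(t)=t^{-\gamma_n}\exp(-\mu t-t^\beta)$, where $0\le\mu<1$, $0<\beta<1$, and $(\gamma_n)$ lists in increasing order the numbers $i+j(1-\beta)$ with integers $i,j\ge0$. All products have the zero expansion.
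\item $e^{-t/3},\ e^{-2t/3},\ t^{-1}e^{-2t/3},\ t^{-2}e^{-2t/3},\dots$ Here $\xi_1=(A-\frac13)^{-1}\phi_1$ and $\xi_2=(A-\frac23)^{-1}(\phi_2-B(\xi_1,\xi_1))$.
\end{enumerate}
The scales $(t^{-2n})$, $(t^{1/2-n})$ and $(e^{-nt})$ are not closed. In the first and the third, $\RR\psi_1\notin\EE$, and in the second, $\psi_1^2\notin\EE$. For each of them, therefore, some force with an expansion drives a solution without one.
\end{example}

\subsection{Expansions of Foias-Saut type}

Let $E$ be spanned by $t^je^{-nt}$, with integers $j\ge0$, $n\ge1$, and let $\omega_N=e^{-Nt/2}$. An expansion in this system is the same as one of the form \eqref{FSexp}. Parts (i) and (iii) of Condition \ref{cond} are clear. For (ii), take $N>2\lambda$ and write $g=g_N+h$ with $g_N\in E$ and $h\in\bigo_N$. All solutions of $y'+\lambda y=g_N$ lie in $E$, and $-\int_t^\infty e^{\lambda(\tau-t)}h(\tau)d\tau$ lies in $\bigo_N$.

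By Theorem \ref{genthm}, if $f\sim\sum_np_n(t)e^{-nt}$ in a single space $G_{\alpha,\sigma}$, with polynomials $p_n$, then every Leray-Hopf weak solution satisfies \eqref{FSexp} in $\tG_{\alpha+1,\sigma}$. In \cite{HM2}, the infinite expansion requires the hypothesis for all $\alpha$, and the finite approximations lose $1/2$ in $\alpha$ with each new term.

\subsection{Expansions with oscillating coefficients}

Let $\omega>0$ be a $C^1$ function with $\omega\to0$ and $\omega'/\omega\to0$, and put $\omega_N=\omega^N$. Let $\mathcal A$ be a complex linear space of smooth functions that is stable under products and conjugation. Assume, for all $g\in\mathcal A$ and $j\ge0$, that $g^{(j)}=\bigo(\omega^{j+1})$, and that $g^{(j)}$ either belongs to $\mathcal A$ or is $\bigo(\omega^N)$ for all $N$. Let $E$ be spanned by the real parts of $e^{ibt}g(t)$, with $b\in\R$ and $g\in\mathcal A$.

Then Condition \ref{cond} holds. Part (i) is clear. For part (iii), it suffices to treat the spanning functions, and we form $\bz$ from the real and imaginary parts of $e^{ibt}g^{(j)}$, $0\le j<N$. Part (ii) follows from Lemma \ref{autolem}. So Theorem \ref{genthm} applies, and the expansion is independent of the solution.

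\begin{example}
(a) Let $L_0(t)=t$ and $L_{i+1}=\ln L_i$. Fix $m\ge0$ and an additive semigroup $S=\{s_1<s_2<\cdots\}\subset(0,\infty)$, with $S+1\subset S$ if $m=0$. Let $\mathcal A$ be spanned by the products $L_0^{\beta_0}\cdots L_k^{\beta_k}$, $k\ge m$, whose complex exponents satisfy $\operatorname{Re}\beta_i=0$ for $i<m$ and $-\operatorname{Re}\beta_m\in S$. Take $\omega=L_m^{-\delta}$ with $0<\delta<\min\{s_1,1\}$. This covers the coherently decaying forces of \cite{H1} on the cubic torus. For $m=0$ one can also admit, for instance, complex powers of $\ln t+\ln\ln t$, in the spirit of the subordinate variables of \cite{H2}.

(b) Let $\mathcal A$ be spanned by $t^{-n/2}e^{il\sqrt t}$, with integers $n\ge1$ and $l$, and let $\omega=t^{-1/2}$. This gives expansions for forces such as $t^{-1/2}\cos(\sqrt t)\,\phi$, whose frequency varies with time.
\end{example}

\appendix
\section{Appendix}\label{apA}

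We prove Theorem \ref{badthm} by placing one after another the solutions in the next lemma.

\begin{lemma}\label{pulse}
Let $\alpha<\alpha_*(\sigma)$. There are $\rho\in(0,1)$, $\ell\ge2$ and $C>0$ with the following property. For each $\eps\in(0,1)$, equation \eqref{fctnse} has a solution on $[0,\ell]$, with $u\in L^2(V)$, $u'\in L^2(V')$ and $f\in L^\infty(H)$, such that
\[
u(0)=u(\ell)=0,\qquad\sup_t|f(t)|_{\alpha,\sigma}\le C\eps,\qquad|u(1)|_{\alpha+1-\rho,\sigma}\ge1.
\]
\end{lemma}

\begin{proof}
Put $s=2\alpha+2$. In the first two cases, we write $\|\cdot\|_{H^r}=|\cdot|_{r/2,0}$, take $\ell=2$, and fix a smooth function $\eta(t)$ with $\eta(0)=\eta(2)=0$ and $\eta(1)=1$. There we prescribe $u$ and define $f$ by \eqref{fctnse}.

\medskip
\textbf{Case 1: $\sigma=0$, $s<0$.} For positive integers $M,N$, let $b=2M^{1-s}$, $a=(bM)^{1/2}$ and
\[
u=\big(\eta^2b\sin Mx_2+2\eta a\cos Mx_2\sin Nx_3,\ \ \eta a\sin Nx_3,\ \ 0\big).
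\]
Then $B(u,u)=(u_2\partial_2u_1,0,0)$. The average of $u_2\partial_2u_1$ in $x_3$ is $-\eta^2a^2M\sin Mx_2$, which cancels that of $-\Delta u_1$. So $f$ is the sum of $(2\eta\eta'b\sin Mx_2,0,0)$ and a fixed number of modes with $|k|\ge N$ and amplitude at most $C_MN^2$. Hence
\[
\|f\|_{H^{s-2}}\le CM^{-1}+C_MN^s,\qquad\|u(1)\|_{H^{s-1}}\ge bM^{s-1}/\sqrt2>1.
\]
Take $\rho=1/2$, and choose first $M$ and then $N$ large.

\medskip
\textbf{Case 2: $\sigma=0$, $0\le s<1/2$.} We use the same cancellation for a flow concentrated in a small ball. By Gavrilov's theorem \cite{Ga}, there is a non-zero divergence-free $v\in C_c^\infty(\R^3)^3$ with $(v\cdot\nabla)v=-\nabla p$ for a smooth $p$. After a dilation and the subtraction of a constant from $p$, both $v$ and $p$ are supported in the open unit ball $B_1$.

(a) \emph{The oscillating field.} Let $\zeta$ range over the nine vectors $e_i$ and $e_i\pm e_j$, $i<j$. The matrices $\zeta\otimes\zeta$ span the symmetric matrices, and their sum is $5I$. Write $\nabla v+\nabla v^T=\sum_\zeta s_\zeta\,\zeta\otimes\zeta$ with smooth $s_\zeta$ vanishing outside $\operatorname{supp}v$. Take $\chi\in C_c^\infty(B_1)$ equal to $1$ on $\operatorname{supp}v$, and a constant $c_0>\max|s_\zeta|$. With $a_\zeta=\chi(c_0+s_\zeta)^{1/2}$, the matrix $R=\sum_\zeta a_\zeta^2\,\zeta\otimes\zeta$ satisfies
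\[
\Div R=\Delta v+\nabla(5c_0\chi^2).
\]
Choose non-zero vectors $k_\zeta\perp\zeta$ of distinct lengths. For large $N$, put
\begin{align*}
w&=\frac{\sqrt2}N\sum_\zeta\curl\Big(a_\zeta\frac{\zeta\times k_\zeta}{|k_\zeta|^2}\sin(Nk_\zeta\cdot x)\Big)\\
&=\sum_\zeta\Big(\sqrt2a_\zeta\zeta\cos(Nk_\zeta\cdot x)+N^{-1}b_\zeta\sin(Nk_\zeta\cdot x)\Big),
\end{align*}
where the $b_\zeta\in C_c^\infty(B_1)^3$ do not depend on $N$.

Let $U=\eta^2Nv+\eta N^{1/2}w$. Up to the gradient of a function in $C_c^\infty(B_1)$, the expression $-\Delta U+\Div(U\otimes U)$ equals $\Div\mathsf T$, where
\[
\mathsf T=-\eta N^{1/2}\nabla w+\eta^3N^{3/2}(v\otimes w+w\otimes v)+\eta^2N(w\otimes w-R).
\]
This matrix is a finite sum of terms of the forms $g$ and $N^{3/2}ge^{iNk\cdot x}$. Here $k\ne0$ belongs to a fixed finite set, and the functions $g$ are supported in $B_1$ and bounded in $C^1$ uniformly in $N$ and $t$. Writing each $e^{iNk\cdot x}$ as a derivative, we obtain
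\begin{equation}\label{Tsplit}
|\mathsf T|\le CN^{3/2},\qquad\mathsf T=\mathsf T^0+\sum_{i=1}^3\partial_i\mathsf T^i,\qquad|\mathsf T^i|\le CN^{1/2}\quad(0\le i\le3),
\end{equation}
pointwise, with all $\mathsf T^i$ supported in $B_1$.

(b) \emph{Concentration.} For $M\ge1$, let $u(x,t)=MU(Mx,t)$ on $\Omega$, extended periodically. Then $f=u'+F$, where $F=\mathcal P\Div(M^2\mathsf T(Mx,t))$. By \eqref{Tsplit} and the embedding $L^{6/5}\subset H^{-1}$,
\[
\|F\|_{H^{-1}}\le CM^{1/2}N^{3/2},\qquad\|F\|_{H^{-2}}\le CM^{-1/2}N^{1/2},\qquad\|u'\|_{H^{-1}}\le CM^{-3/2}N.
\]
By interpolation,
\begin{equation}\label{fsmall}
\|f\|_{H^{s-2}}\le CM^{s-1/2}N^{s+1/2}+CM^{-3/2}N.
\end{equation}
Let $v_M=Mv(Mx)$. In the same way, $\|v_M\|_{H^{-r}}\le CM^{-r-1/2}$ for $|r|\le1$. Also $\ip{u(1),v_M}\ge cN/M$ for large $N$. Thus
\begin{equation}\label{ularge}
\|u(1)\|_{H^r}\ge cNM^{r-1/2}\quad\text{for }|r|\le1.
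\end{equation}

Since $s<1/2$, there is $\gamma>1$ with $s+1/2<\gamma(1/2-s)<1$. Choose $\rho\in(0,1/2)$ with $\gamma(1/2-s+2\rho)<1$, and take $M=N^\gamma$, $r=s-2\rho$. As $N\to\infty$, the right side of \eqref{fsmall} tends to zero and that of \eqref{ularge} tends to infinity.

\medskip
\textbf{Case 3: $\sigma>0$, $s<-1/2$.} Choose $\rho\in(0,1)$ with $2\rho<-1/2-s$. We place the spectrum in the tubes that appeared in part (b) of the proof of Lemma \ref{Blem}.

(a) \emph{The interaction.} For a large integer $n$, let $N=n^2$ and
\[
\Gamma_1=\{l\in\Z^3:N\le l_1\le9N/8,\ 0\le l_2,l_3\le n\},\qquad\Gamma_2=\Gamma_1+(0,3n,0),\qquad\Gamma=\Gamma_1+\Gamma_2.
\]
Each of these sets has cardinality comparable to $N^2$, and on each of them $k_1\le|k|\le k_1+C$. With $\delta=\eps N^{-s-1}$, define a field $\xi$ by
\[
\hat\xi_{\pm l}=\delta e^{-\sigma l_1}\Big(-\frac{l_2}{l_1},1,0\Big)\ \text{ for }l\in\Gamma_1,\qquad
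\hat\xi_{\pm m}=\delta e^{-\sigma m_1}\Big(-\frac{m_3}{m_1},0,1\Big)\ \text{ for }m\in\Gamma_2,
\]
the other coefficients being zero. For large $N$,
\[
|\xi|_{\alpha+1,\sigma}\le C\eps,\qquad\beta:=[\xi]_{1,0}\le N^Ce^{-\sigma N}.
\]

If $k\in\Gamma$, then $k_1\ge2N$ and $3n\le k_2\le5n$. So only the interactions between $\Gamma_1$ and $\Gamma_2$ contribute to $\widehat{B(\xi,\xi)}_k$. The scalar product of this coefficient with the vector $(-k_3/k_1,0,1)$, which is orthogonal to $k$, equals
\[
i\delta^2e^{-\sigma k_1}\sum_{\substack{l\in\Gamma_1,\ m\in\Gamma_2\\l+m=k}}\Big\{\Big(m_2-\frac{l_2m_1}{l_1}\Big)\Big(1+\frac{m_3k_3}{m_1k_1}\Big)+\Big(l_3-\frac{m_3l_1}{m_1}\Big)\frac{l_2k_3}{l_1k_1}\Big\}.
\]
The first product in the braces is at least $15n/8$, and the second is at most $Cn/N$ in absolute value. So each summand is at least $n$. Altogether there are at least $cN^4$ pairs $(l,m)$. Summing over $k$ and using the Cauchy-Schwarz inequality, we get
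\begin{equation}\label{Blow}
\Big(\sum_{k\in\Gamma}e^{2\sigma|k|}\big|\widehat{B(\xi,\xi)}_k\big|^2\Big)^{1/2}\ge c\delta^2N^{7/2}.
\end{equation}

(b) \emph{The solution on $[0,1]$.} Take $f=\xi+tA\xi$, so that $|f|_{\alpha,\sigma}\le C\eps$. With $u(0)=0$, equation \eqref{fctnse} becomes
\[
u=t\xi-\mathcal B(u,u),\qquad\mathcal B(u,v)(t)=\int_0^te^{-(t-\tau)A}B(u,v)\,d\tau.
\]
By Lemmas \ref{Blem} and \ref{linlem}, $\mathcal B$ is bounded for the norm $\sup_{[0,1]}[\,\cdot\,]_{1,0}$. For large $N$, the contraction principle gives a solution of norm at most $2\beta$, and
\[
u=t\xi-\mathcal B(t\xi,t\xi)+r,\qquad\sup_{[0,1]}[r]_{1,0}\le C\beta^3.
\]
On $\Gamma$ we have $\hat\xi_k=0$, $|k|\le9N/4+C$, and $\int_0^1e^{-(1-\tau)|k|^2}\tau^2d\tau\ge cN^{-2}$. Keeping only the modes in $\Gamma$ and using \eqref{Blow}, we obtain
\begin{align*}
|u(1)|_{\alpha+1-\rho,\sigma}&\ge c\delta^2N^{3/2+s-2\rho}-N^Ce^{9\sigma N/4}\beta^3\\
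&\ge c\eps^2N^{-1/2-s-2\rho}-N^{C'}e^{-3\sigma N/4}.
\end{align*}
The right side tends to infinity with $N$.

(c) \emph{Return to rest.} Apply Theorem \ref{smallthm} with indices $(1,\sigma)$, $T=1$, $v^0=u(1)$ and zero force. It gives a solution $U$ with $[U(t)]_{2,\sigma}\le C\beta$ for $t\ge1+t_*$. Let $\ell=2+t_*$. On $[1,\ell]$ put $u=\eta U$, where now $\eta$ is a smooth function equal to $1$ on $[1,1+t_*]$, with $\eta(\ell)=0$. The corresponding force is $\eta'U+(\eta^2-\eta)B(U,U)$. Its norm in $\tG_{1,\sigma}$, and hence in $G_{\alpha,\sigma}$ and in $H$, is at most $C\beta$. This is less than $\eps$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{badthm}]
On each interval $[(n-1)\ell,n\ell]$, $n\ge1$, use the translate of a solution from Lemma \ref{pulse} with $C\eps\le e^{-(n\ell)^2}$. The resulting function solves \eqref{fctnse}, belongs to $L^2_\loc(V)$, and has its derivative in $L^2_\loc(V')$. It is therefore a Leray-Hopf weak solution, and it has the stated properties.
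\end{proof}

\end{document}
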